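\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\size}{\operatorname{size}}
\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Leave your addresses behind:\\ The strict Invariance Thesis for random access machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The {\em Invariance Thesis} says that reasonable sequential machines simulate each other with polynomial overhead in time and constant-factor overhead in space. The traditional space measure for random access machines (RAMs) charges for the contents of the registers used but not for their addresses, so a computation of space $s$ can depend on about $s^2$ bits. In 1984 Slot and van Emde Boas showed that a Turing machine can nevertheless simulate such a computation in space $O(s)$. Their simulation takes exponential time, and the question remained whether one simulation can meet both requirements of the thesis. We prove that it can. For $s\geq\log n$, a deterministic RAM of time $t$ and space $s$ is simulated in space $O(s)$ and time $t\cdot s^{O(1)}$. The simulator stores no table of addresses and recovers them by retracing the computation. We also treat the two modes in which a computation cannot be retraced. Bounded-error probabilistic RAMs are still simulated in space $O(s)$, here with exponential time overhead. Nondeterministic RAMs need quadratic overhead in space unless the Exponential Time Hypothesis fails.
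\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Invariance Thesis}
Complexity classes are defined through Turing machines, while algorithms are usually written for random access machines. The passage between the two rests on the {\bf Invariance Thesis} of Slot and van Emde Boas \cite{SE84,SE88,EB90}: reasonable sequential models simulate each other with polynomial overhead in time and constant-factor overhead in space.

The thesis has two readings. The {\bf liberal} one allows one simulation for time and another for space. The {\bf strict} one, called orthodox in \cite{EB90}, asks for a single simulation that meets both bounds. The strict reading is the one needed for classes defined by simultaneous bounds, such as polynomial time together with linear space.

\subsection{RAM space}
The traditional space measure for RAMs \cite{AHU74} adds up, over the registers used, the length of the largest number each has held. Addresses are free. Within space $O(s)$, a RAM can therefore put a mark into each of $s$ registers whose addresses are $s$ bits long, and later ask whether a given register is marked. A Turing machine that stores these addresses needs about $s^2$ cells. Shortening them to residues modulo a small prime still leaves about $s\log s$.

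Slot and van Emde Boas showed that $O(s)$ cells suffice, by searching for a short perfect hash function for the addresses. The search takes exponential time. Their work thus confirms the liberal thesis for the traditional measure and leaves the strict thesis open. We know of no later solution.

\subsection{The present results}
We prove the strict thesis for deterministic RAMs under the traditional measure, for all space bounds. For space at least logarithmic, the running time is multiplied only by a polynomial in the space.

The method comes from Japaridze's completeness proof for the arithmetical system {\bf CLA11} \cite[Section 5]{Jap16}. That proof has to follow a machine while holding less than a full configuration, and it does so by three means:
\begin{itemize}
\item It keeps a partial description from which the oversized components are missing.
\item It gets a missing number back by tracing the computation again, once for each bit.
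\item It does not assume that the traced computation behaves well. Bad configurations are called corrupt, and the tracing detects them.
\end{itemize}
We apply this plan with addresses as the oversized components, and we borrow the words ``corrupt'' and ``traceability''. There is one new difficulty. The buffer omitted in \cite{Jap16} is never read by the machine, whereas addresses steer the computation. Our partial description is therefore improved in stages, each of which uses the previous description to recover the addresses.

Random and nondeterministic choices cannot be retraced, and the two turn out to behave differently. Bounded-error probabilistic RAMs still have the same space classes as Turing machines. Nondeterministic RAMs of space $s$ have exactly the additional power of a rereadable witness of $O(s^2)$ bits.

\subsection{Related work}
The closest work is \cite{SE84,SE88}. Hashing the addresses, and testing a hash function by rerunning the program, both come from there. So does the observation that a simulator has to reread its input. A RAM of space $O(s)$ can read $s$ words of $s$ bits and then tell whether one more word is among them, which a one-pass Turing machine cannot do in that space.

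Perfect hash functions of linear size were studied by Mehlhorn \cite{Meh82} and by Schmidt and Siegel \cite{SS90}. We use the hash family of Fredman, Koml\'os and Szemer\'edi \cite{FKS84}, arranged in levels as in \cite{MSSZ14,LRCP17}. No novelty is claimed for this data structure. Very small space bounds are handled by Sipser's backward search \cite{Sip80}. The probabilistic simulation uses small-bias sample spaces \cite{AGHP92}, in a manner going back to \cite{EGLNV92}, together with polynomial extrapolation. The classes that describe the nondeterministic case are guess-and-check classes in the style of \cite{CC97}.

\subsection{Differences with the earlier simulation}
\subsubsection{Construction instead of search}
A hash function that fails is not discarded. It gives a correct simulation up to its first collision, and so it gives access to all addresses used up to that point. From them we compute a better function in polynomial time. At most $s$ such improvements are needed.

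\subsubsection{Detection without repetition}
In the probabilistic case a run can be observed only once. We detect collisions there through a signed random variable. Its expectation is almost exactly $1$ on runs without collisions and almost exactly $0$ on all others.

\subsection{Motivations}
The Invariance Thesis serves as the test of whether a cost model is reasonable, for instance in the $\lambda$-calculus \cite{FKR20,ADV22}. It is desirable that the standard RAM should itself pass the test in its strict form.

The theorem also has an algorithmic reading. Suppose that a deterministic algorithm with rereadable input keeps a table indexed by long keys. Then, at polynomial cost in time, the keys can be replaced by a constant number of bits each, plus room for a few keys in full.

\subsection{How to read this paper}
Section \ref{smodel} fixes the model and states the main theorem. Section \ref{sboot} prepares the hash functions, and Section \ref{sinst} lists some instances of the theorem. The deterministic, probabilistic and nondeterministic cases are proved in Sections \ref{sdet}, \ref{sran} and \ref{snon}. A reader interested only in the question of Slot and van Emde Boas can stop after Section \ref{sdet}. No knowledge of \cite{Jap16} is needed.

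\section{The model}\label{smodel}

\subsection{Machines}
A {\bf RAM} has a finite program, a finite nonempty set of {\bf accumulators}, and a {\bf register} $R[a]$ for every integer $a$. Accumulators and registers hold integers, initially $0$. There is a read-only input tape with a two-way head, and a write-only output tape. With $U,V,W$ ranging over accumulators, the instructions are
\[U\leftarrow \mbox{constant},\qquad U\leftarrow V\circ W,\qquad U\leftarrow R[V],\qquad R[V]\leftarrow U,\]
together with conditional jumps, reading the scanned input symbol, moving the input head, printing a symbol, and halting. The operation $\circ$ comes from a fixed finite set containing $+$ and $-$. Each operation must be computable in polynomial time and linear space, with a result of linear length. Multiplication, division and bitwise operations qualify.

A step that reads or writes $R[a]$ is an {\bf access} with {\bf address} $a$. A {\bf probabilistic} RAM may also toss fair coins, and a {\bf nondeterministic} one may branch.

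An instruction of a textbook RAM, with direct or indirect addressing, is a bounded sequence of our instructions. The extra accumulators only hold constants and copies of values that the textbook machine holds anyway, so time and space change by constant factors.

Our Turing machines have a two-way read-only input tape and a write-only output tape. Only their work tapes count towards space. The length of the input is always $n$, and logarithms are binary.

\subsection{Measures}
Let $\size(v)=1+\lceil\log(|v|+1)\rceil$. Thus $\size(0)=1$, and fewer than $2^\ell$ integers have size at most $\ell$. A register is {\bf used} in a computation iff it is accessed at least once.

The {\bf time} of a computation is its number of steps. Its {\bf space} is the sum, over all accumulators and used registers, of the largest size of a value held there. Section \ref{scheap} explains why every accessed register is charged.

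\begin{fact}\label{fbasic}
Consider a computation of time $t$ and space $s$ of a RAM all of whose computations on the given input halt. It uses at most $s$ registers, each of its addresses has size at most $s$, and $\log t=O(s+\log(n+2))$.
\end{fact}

\begin{proof}
Each used register contributes at least $1$ to $s$, and each address is held in an accumulator. The computation passes through $O((n+2)2^s)$ different configurations. None of them is repeated, as otherwise an infinite computation would exist.
\end{proof}

\subsection{Classes}
Let $s(n)\geq\log n$ be space constructible.
\begin{itemize}
\item $\cls{BPRAM}(s)$ consists of the languages decided with error at most $1/3$ by a probabilistic RAM all of whose computations halt and have space $O(s(n))$. $\cls{BPSPACE}(s)$ is the same for Turing machines.
\item $\cls{NRAM}(s)$ consists of the languages accepted by a nondeterministic RAM all of whose computations have space $O(s(n))$.
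\item $\cls{GUESS}(s)$ consists of the languages $L$ for which there are a constant $c$ and a nondeterministic Turing machine $\mathcal V$ as follows. Besides the input $w$, the machine has a two-way read-only tape holding a witness $y\in\{0,1\}^{c\,s(n)^2}$. It works in space $O(s(n))$, and $w\in L$ iff it accepts for some $y$.
\end{itemize}
The {\bf Exponential Time Hypothesis} (ETH) \cite{IP01} states that, for some $\delta>0$, satisfiability of 3-CNFs in $N$ variables cannot be decided in time $O(2^{\delta N})$.

\subsection{Main result}
A Turing machine {\bf simulates} a deterministic RAM iff the two halt on the same inputs and give the same outputs. In clauses 1 and 2 below, $t$ and $s$ are the actual time and space of the RAM on an input on which it halts. The simulator is not told their values.

\begin{thm}\label{tmain}\
\begin{enumerate}
\item {\bf Strict invariance:} Every deterministic RAM is simulated by a deterministic Turing machine that works simultaneously in space $O(s)$ and time $(n+t+s)^{O(1)}$.
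\item {\bf Small overhead:} Every deterministic RAM is simulated by a deterministic Turing machine that works simultaneously in space $O(s+\log t)$ and time $t\cdot(s+\log t)^{O(1)}$. When $s\geq\log n$, these bounds are $O(s)$ and $t\cdot s^{O(1)}$.
\item {\bf Probabilistic invariance:} For every space constructible $s(n)\geq\log n$, we have $\cls{BPRAM}(s)=\cls{BPSPACE}(s)$.
\item {\bf Nondeterministic gap:} For every space constructible $s(n)\geq\log n$, we have $\cls{NRAM}(s)=\cls{GUESS}(s)\subseteq\cls{NSPACE}(s^2)$. Under ETH, $\cls{NRAM}(\log n)\not\subseteq\cls{NSPACE}(f)$ for every $f=o(\log^2n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clauses 1 and 2 are proved in Section \ref{sdet}, clause 3 in Section \ref{sran}, and clause 4 in Section \ref{snon}.
\end{proof}

Clause 3 concerns space only. We do not know whether the probabilistic simulation can also have polynomial overhead in time when $s$ is superlogarithmic.

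\section{Bootstrapping directories}\label{sboot}

\subsection{Two facts about hashing}
A prime $p$ {\bf separates} a set of integers iff its elements are pairwise incongruent modulo $p$.

\begin{fact}\label{fprime}
Let $Z$ consist of at most $2B$ integers, each of size at most $B$. Fewer than $2B^3$ primes fail to separate $Z$.
\end{fact}

\begin{proof}
There are fewer than $2B^2$ pairs of elements. The difference of a pair is nonzero and below $2^B$ in absolute value, so it has fewer than $B$ prime divisors.
\end{proof}

\begin{fact}[\cite{FKS84}]\label{ffks}
Let $p$ be prime, $a\not\equiv a'\pmod p$ and $m\geq1$. At most $2(p-1)/m$ numbers $c\in\{1,\ldots,p-1\}$ satisfy $(ca\bmod p)\bmod m=(ca'\bmod p)\bmod m$.
\end{fact}

\begin{proof}
For such a $c$, the difference $(ca\bmod p)-(ca'\bmod p)$ is a nonzero multiple of $m$ of absolute value below $p$. There are at most $2(p-1)/m$ such multiples. Each of them determines $c$, being congruent to $c(a-a')$ modulo $p$.
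\end{proof}

\subsection{Directories}
A {\bf directory} is a tuple $D=(p;c_1,\beta_1,\ldots,c_r,\beta_r)$, where $p$ is prime, $r\geq0$, $1\leq c_i<p$, and each $\beta_i$ is a nonempty bit string. Write $m_i$ for the length of $\beta_i$, and put
\[h_i(a)=(c_ia\bmod p)\bmod m_i.\]
To look up an integer $a$, inspect bit $h_i(a)$ of $\beta_i$ for $i=1,2,\ldots$ until a $1$ is found. We say that $a$ {\bf reaches} the levels $i$ that are inspected. If the $1$ is found at level $i$, then the {\bf slot} of $a$ is
\[D(a)=1+m_1+\cdots+m_{i-1}+h_i(a).\]
If no $1$ is found, then $D(a)=0$.

A directory written with $O(B)$ symbols has $O(B)$ slots. An integer of size at most $B$ can be looked up in it in space $O(B)$ and time $B^{O(1)}$.

Fix a finite set $Z$, a prime $p$, multipliers $c_i$ and lengths $m_i$. The {\bf canonical} strings for $Z$ are defined level by level, starting with $Z_1=Z$. The string $\beta_i$ has a $1$ exactly at the positions that are the $h_i$-image of precisely one element of $Z_i$. The set $Z_{i+1}$ consists of the elements of $Z_i$ that share their position with another element of $Z_i$.

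\begin{fact}\label{fcanon}
If $\beta_1,\ldots,\beta_{i-1}$ are canonical for $Z$, then the elements of $Z$ that reach level $i$ are exactly those of $Z_i$. If all strings are canonical, then the elements of $Z$ with slot $0$ are those of $Z_{r+1}$, and $D$ is injective on the other elements of $Z$.
\end{fact}

\begin{proof}
An element of $Z_j$ finds a $1$ at level $j$ iff no other element of $Z_j$ has the same position. Both claims follow by induction on $j$.
\end{proof}

\subsection{Building a directory without storing its keys}
A subroutine {\bf lists} $Z$ iff, on each index from a given range, it returns either an element of $Z$ or nothing, and each element is returned for exactly one index.

\begin{lemma}\label{lbuild}
Let $Z$ consist of at most $2B$ integers of size at most $B$, listed by a subroutine with $O(B)$ indices. A directory of $O(B)$ symbols that is injective on $Z$ can be built deterministically with $B^{O(1)}$ calls to the subroutine. Apart from these calls, the construction takes time $B^{O(1)}$ and space $O(B)$.
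\end{lemma}

\begin{proof}
Try the primes in increasing order until one separates $Z$. To test a prime, go through all pairs of indices, holding only two elements at a time. By Fact \ref{fprime} and Chebyshev's estimate, the prime $p$ that is found is $B^{O(1)}$.

Now build canonical strings. Suppose that the first $i-1$ levels are ready. By Fact \ref{fcanon} we can list $Z_i$, by listing $Z$ and skipping the elements that do not reach level $i$. Count $k=|Z_i|$, and stop if $k=0$. Otherwise put $m_i=4k$. By Fact \ref{ffks}, the average of $|Z_{i+1}|$ over all $c_i\in\{1,\ldots,p-1\}$ is at most
\[k(k-1)\cdot\frac{2}{4k}<\frac k2.\]
So some $c_i$ gives $|Z_{i+1}|<k/2$. To find it, try each candidate in turn. For each one, go through $Z_i$ and keep, for every position, a tally with values $0$, $1$ and ``more''. These tallies take $O(B)$ bits, and they determine both $|Z_{i+1}|$ and $\beta_i$.

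There are at most $\log(2B)+1$ levels, and $\sum m_i\leq8|Z|\leq16B$. The prime and the multipliers take $O(\log^2(2B))=O(B)$ bits. The directory is injective on $Z$ by Fact \ref{fcanon}.
\end{proof}

\section{Some instances of the main theorem}\label{sinst}
Under the {\bf logarithmic cost} measure \cite{CR73}, a step costs the sum of the sizes of the numbers it handles, and at least $1$.

\begin{cor}
Let $t(n)\geq n$ and $s(n)\geq1$ be arbitrary. Measure RAM time by logarithmic cost or, if the only operations are $+$ and $-$, by the number of steps. A function is computable simultaneously in time $t(n)^{O(1)}$ and space $O(s(n))$ by a deterministic RAM iff it is so computable by a deterministic Turing machine.
\end{cor}

\begin{proof}
The space of a computation is at most linear in its logarithmic cost. With only $+$ and $-$, a computation of $t$ steps has values of size $O(t)$, and hence space $O(t^2)$. So clause 1 of Theorem \ref{tmain} gives one direction.

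For the other, a RAM keeps each work-tape cell of the Turing machine in a register and each work-head position in an accumulator. This multiplies the space and the number of steps by a constant.
\end{proof}

For example, the following classes are the same for RAMs under the traditional measure as for Turing machines:
\begin{quote}
polynomial time $+$ linear space;

polynomial time $+$ $O(\log^in)$ space, for each particular $i$;

polynomial time $+$ $O(\sqrt n)$ space;

bounded-error logarithmic space (by clause 3).
\end{quote}

\section{Deterministic invariance}\label{sdet}
Fix a deterministic RAM $\mathcal Q$ and an input. Call the computation of $\mathcal Q$ on this input the {\bf true run}. Let $a_1,a_2,\ldots$ be its distinct addresses, in the order of their first accesses.

\subsection{Preliminary insights}
A directory that is injective on all the $a_i$ would let us keep the register contents in a short array of slots. Lemma \ref{lbuild} builds such a directory if the $a_i$ can be listed. But to list them we have to run $\mathcal Q$, and to run $\mathcal Q$ in small space we need the directory.

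The circle is broken as follows. A directory that is injective on $a_1,\ldots,a_i$ lets us run $\mathcal Q$ correctly up to the moment when $a_{i+1}$ has been computed. So it lets us list $a_1,\ldots,a_{i+1}$, one address per run, and build the next directory.

We cannot see that moment when it comes, because $a_{i+1}$ may land in an occupied slot. The run then goes astray, and it may take too much time or space. We therefore give every run a budget, and raise the budget only after checking that the run was correct.

\subsection{Trials}\label{strials}
For a directory $D$, the {\bf $D$-run} executes the program of $\mathcal Q$ with each register $R[a]$ replaced by a cell attached to the slot $D(a)$. These cells initially hold $0$, and output is suppressed. A slot is {\bf touched} once its cell has been accessed. The {\bf load} at a given moment is the total size of the current contents of the accumulators and the touched slots.

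Let $B$ be at least the number of accumulators, and let $T$ be a positive integer or $\infty$. The {\bf $(D,B,T)$-trial} is the $D$-run, stopped as soon as one of the following happens, with ties resolved in this order:
\begin{itemize}
\item a halting instruction is executed (the trial {\bf halts});
\item the load exceeds $B$ (the trial {\bf overflows});
\item $T$ steps have been made (the trial {\bf times out}).
\end{itemize}
Before each step the load is at most $B$, and the accumulators contribute at least $1$ to it. Hence a trial touches at most $B$ slots, and all its addresses have size at most $B$.

A step is a {\bf clash} iff it accesses an address $a$ while an earlier step accessed an address $a'\neq a$ with $D(a')=D(a)$. A trial is {\bf corrupt} iff it contains a clash. Its {\bf sample} consists of, for each touched slot, the first address sent to that slot and, if there is one, the first different address sent to it. The sample has at most $2B$ elements.

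\subsection{The traceability lemma}

\begin{lemma}\label{ltrace}\
\begin{enumerate}
\item Before its first clash, and throughout if it has none, a trial executes the same instructions as the true run, with the same accumulator contents and input head positions. The touched slots correspond one-to-one to the registers used so far, and hold the same values. In particular, the load of an uncorrupt trial never exceeds the space of the true run.
\item If a trial is corrupt, then there is an $i$ such that $a_1,\ldots,a_i$ all belong to its sample and $D$ is not injective on them.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause 1 is proved by induction on the number of steps. Only accesses need attention. Consider an access with address $a$ that is not a clash. If $a$ was accessed before, its slot holds the value of $R[a]$ by the induction hypothesis. If not, its slot is untouched and holds $0$, as does $R[a]$.

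For clause 2, consider the first clash, and let $a$ be its address. This address is read from an accumulator, so by clause 1 the true run accesses $a$ at the same step. It was not accessed earlier, since otherwise two earlier steps would already have sent different addresses to its slot. Thus $a=a_i$ for some $i$, and the addresses accessed earlier are $a_1,\ldots,a_{i-1}$. These have distinct slots, so each of them is the first address of its slot. The address $a_i$ is the second address of one of these slots.
\end{proof}

\subsection{Probes}
Suppose that $D$ is written with $O(B)$ symbols. A Turing machine can carry out a trial by keeping the accumulators and a list with one field per slot, empty if the slot is untouched. It also keeps a step counter when $T$ is finite. A {\bf probe} is such an execution with one of two purposes:
\begin{itemize}
\item to report how the trial ends; or
\item for a given slot $j$ and $e\in\{1,2\}$, to report the $e$th distinct address sent to $j$ as soon as it appears, or to report at the end of the trial that there is none.
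\end{itemize}
A probe remembers at most two addresses. For finite $T$ it takes space $O(B+\log T)$ and time $T\cdot(B+\log T)^{O(1)}$, including the rewinding of the input head. For $T=\infty$ it takes space $O(B)$ but may fail to stop.

The probes of the second kind list the sample, with the $O(B)$ pairs $(j,e)$ as indices. The trial is corrupt iff some probe with $e=2$ reports an address.

\subsection{Main lemma}
The simulator holds a triple $(D,B,T)$. Initially $D$ is the directory with $p=2$ and no levels, $B$ is the number of accumulators, and $T=1$. At each {\bf stage} it examines the $(D,B,T)$-trial and acts as follows.
\begin{description}
\item[(a)] If the trial is corrupt, it replaces $D$ by a directory that is injective on the sample. This directory is built by Lemma \ref{lbuild}, with probes that use the old $D$ as the subroutine.
\item[(b)] If the trial is uncorrupt and halts, it repeats the trial with the output switched on, and stops.
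\item[(c)] If the trial is uncorrupt and overflows, it doubles $B$ and resets $T$ to $1$.
\item[(d)] If the trial is uncorrupt and times out, it doubles $T$.
\end{description}
This is the {\bf clocked} simulator. The {\bf frugal} simulator differs in case (d): whenever $2T>2^B$, it sets $T$ to $\infty$ instead of doubling it. If it meets an infinite uncorrupt trial, it runs forever.

Since $B$ never decreases, $D$ always has $O(B)$ symbols. By Lemma \ref{ltrace}(1), either simulator stops only if $\mathcal Q$ halts, and then it prints the output of $\mathcal Q$.

\begin{lemma}\label{lmain}
Suppose that the true run halts, with time $t$ and space $s$. For either simulator:
\begin{enumerate}
\item $B\leq2s$ at all stages.
\item $T\leq2t$ when $T$ is finite, and $2^B\leq2t$ when $T=\infty$.
\item Case (b) occurs within $O(s+\log(2s)\log(2t))$ stages.
\end{enumerate}
\end{lemma}

\begin{proof}
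Initially $B\leq s$. In case (c) the trial is uncorrupt, so its final load is greater than $B$ and at most $s$. Hence $2B\leq2s$.

In case (d) the true run makes $T$ steps without halting, so $T<t$. If $T$ is then set to $\infty$, we have $2^B<2T<2t$. The value of $B$ does not change until $T$ is reset. This proves clauses 1 and 2.

An uncorrupt trial is finite, because the true run is. So one of the four cases applies at every stage. Case (c) occurs at most $\log(2s)$ times. For each value of $B$, case (d) occurs at most $\log(2t)+1$ times.

Finally, let the {\bf reach} of $D$ be the largest $i$ such that $a_1,\ldots,a_i$ exist and $D$ is injective on them. It is at most $s$ by Fact \ref{fbasic}. By Lemma \ref{ltrace}(2), case (a) strictly increases the reach, and no other case changes $D$. So case (a) occurs at most $s$ times.
\end{proof}

\subsection{Conclusive steps}
A stage consists of $B^{O(1)}$ probes and $B^{O(1)}$ further steps. At any moment the simulator holds the old directory, the workspace of Lemma \ref{lbuild}, and the workspace of one probe. By Lemma \ref{lmain}, the clocked simulator therefore works in space $O(s+\log t)$ and time $t\cdot(s+\log t)^{O(1)}$. Together with Fact \ref{fbasic}, this proves clause 2 of Theorem \ref{tmain}.

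For clause 1 we have to implement the frugal simulator, whose probes need not stop when $T=\infty$. We recall the required tool together with its proof.

\begin{fact}[Sipser \cite{Sip80}]\label{fsipser}
Let $\mathcal N$ be a deterministic Turing machine that, from a given initial content of its work tapes, stays within $b$ marked cells. Whether it stops can be decided in space $O(b)$ and time $(n+2)2^{O(b)}$.
\end{fact}

\begin{proof}
Make $\mathcal N$ erase its cells and rewind its heads before stopping, so that it has a single final configuration. The configurations on $b$ cells that lead to this one form a finite tree. The parent of a configuration is obtained by one step of $\mathcal N$. Its children differ from it only in the state and near the heads, so they can be enumerated in a fixed order.

The tree can therefore be traversed depth first while only the current configuration is stored, the input position being represented by the actual input head. Compare each configuration visited with the initial one. This procedure always stops and uses space $O(b)$, which gives the time bound.
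\end{proof}

When $T=\infty$, the frugal simulator applies Fact \ref{fsipser} to each probe before running it. If a probe of the second kind does not stop, the requested address does not exist. If the probe of the first kind does not stop, the trial is infinite.

By Lemma \ref{lmain}(2), each of these probes costs time $(n+2)2^{O(B)}\leq(n+2)(2t)^{O(1)}$. When $T$ is finite we have $T\leq2^B$, so the step counter has $O(B)$ bits. Thus the frugal simulator works in space $O(B)=O(s)$ and time $(n+t+s)^{O(1)}$. This proves clause 1.

\section{Probabilistic invariance}\label{sran}
The inclusion $\cls{BPSPACE}(s)\subseteq\cls{BPRAM}(s)$ is obtained as in Section \ref{sinst}. For the converse, fix a probabilistic RAM $\mathcal Q$ for a language in $\cls{BPRAM}(s)$, and an input. Compute a bound $S=O(s(n))$ on the space of all its computations and, by Fact \ref{fbasic}, a bound $T=2^{O(S)}$ on their time.

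Once a sequence $\rho$ of $T$ coin tosses is fixed, $\mathcal Q$ is deterministic. The definitions of Section \ref{strials} and Lemma \ref{ltrace} then apply, with the true run and the trial using the same $\rho$.

\subsection{Preliminary insights}
We cannot store $\rho$, so each trial is seen only once. We shall guess the directory in advance. The guess is right with probability about $2^{-O(S)}$, which is affordable provided that corrupt trials can be discounted with exponential precision.

A trial is uncorrupt iff the number of its distinct addresses equals the number $u$ of touched slots. Suppose that there are $u+k$ distinct addresses. They all fall into a random set of density $y$ with probability $y^{u+k}$. After division by $y^u$ we have $y^k$, whose value at $y=0$ is $1$ if $k=0$ and $0$ otherwise. We can afford only densities bounded away from $0$, so we shall extrapolate.

\subsection{The counting lemma}
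A distribution on bit strings is {\bf $\delta$-biased} iff, for every nonempty set of positions, the parity of these bits, read as $\pm1$, has expectation at most $\delta$ in absolute value.

We use the powering construction of \cite{AGHP92}. For uniform $x,z\in\mathrm{GF}(2^q)$, the inner products $\langle x^i,z\rangle$ with $0\leq i<N$ form an $(N/2^q)$-biased string. Each of its bits is computable from $x$, $z$ and $i$ in space $O(q+\log N)$.

\begin{lemma}\label{lcount}
Let $d\geq S$ be a power of $2$. There is an always halting probabilistic procedure, working in space $O(d)$, with the following behavior. It reads once a finite sequence of integers of size at most $S$, possibly with repetitions. Let $A$ be the set of these integers. It then reads a number $u\leq\min(S,|A|)$ and outputs a number $Y$ with $O(d)$ binary digits. We have $|Y|\leq2^{10d}$, and $\E Y$ is within $3\cdot4^{-d}$ of $1$ if $|A|=u$, and within $3\cdot4^{-d}$ of $0$ otherwise.
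\end{lemma}

\begin{proof}
Put $\delta=2^{-84d}$. Assign to each integer $a$ of size at most $S$ its own block of $\log(64d)$ bits of a $\delta$-biased string. Read this block as a number $g(a)\in\{0,\ldots,64d-1\}$. The seed has $O(d)$ bits. For $0\leq i\leq d$, let
\[y_i=\frac{d+i}{64d},\qquad F_i=\{a: g(a)<d+i\}.\]
Note that $1/64\leq y_i\leq1/32$. We first claim that, for every set $A'$ of at most $2d$ integers of size at most $S$,
\begin{equation}\label{efool}
\bigl|\Pr[A'\subseteq F_i]-y_i^{|A'|}\bigr|\leq2^{-11d}.
\end{equation}

Consider the decision tree that compares the numbers $g(a)$, $a\in A'$, with $d+i$, one after another. It reads the bits of $g(a)$ from the most significant one, until a bit disagrees with that of $d+i$ or the bits run out. Truncate the tree at depth $L=72d$.

For uniform bits, each query is a disagreement with probability $1/2$, and $2d\leq L/4$ disagreements suffice to finish all comparisons. By Hoeffding's inequality, the truncated tree is unfinished with probability at most $e^{-L/8}=e^{-9d}$.

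Each leaf fixes some bits. Expanding its indicator in parities shows that its probabilities under the uniform and the $\delta$-biased distributions differ by at most $\delta$. There are at most $2^L$ leaves. So the left side of (\ref{efool}) is at most $2^L\delta+e^{-9d}\leq2^{-11d}$, as claimed.

Next, let $\lambda_0,\ldots,\lambda_d$ be the Lagrange coefficients for evaluation at $0$ from the nodes $y_0,\ldots,y_d$:
\[\lambda_i=\prod_{j\neq i}\frac{d+j}{j-i}=(-1)^i\binom{d+i-1}{i}\binom{2d}{d-i}.\]
These are integers, computable in space $O(d)$. Since $|\lambda_i|=\frac{d}{d+i}\binom{2d}{d}\binom di$, we have $\sum_i|\lambda_i|\leq8^d$. For $0\leq k\leq d$, the sum $\sum_i\lambda_iy_i^k$ equals $1$ if $k=0$ and $0$ otherwise. Define
\[Y_0=\sum_{i\,:\,A\subseteq F_i}\lambda_i\,y_i^{-u}.\]
The largest value of $g$ on the sequence, if the sequence is nonempty, determines which indices $i$ occur in this sum. So the procedure need only remember the seed and this largest value.

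Write $|A|=u+k$. We have $\sum_i|\lambda_i|y_i^{-u}\leq8^d64^d=2^{9d}$. Hence the errors in (\ref{efool}) contribute at most $4^{-d}$ to $\E Y_0$.
\begin{itemize}
\item If $k\leq d$, apply (\ref{efool}) to $A$. Then $\E Y_0$ is within $4^{-d}$ of $\sum_i\lambda_iy_i^k$, which is the desired value.
\item If $k>d$, apply (\ref{efool}) to a subset of $A$ with $u+d$ elements. This gives $\Pr[A\subseteq F_i]\leq y_i^{u+d}+2^{-11d}$. Hence $|\E Y_0|\leq8^d32^{-d}+4^{-d}=2\cdot4^{-d}$.
\end{itemize}

Finally, compute each $y_i^{-u}$ by $u$ multiplications, rounding to $20d$ binary places after each. The error is at most $u\,64^u2^{-20d}\leq2^{-13d}$. The resulting sum $Y$ differs from $Y_0$ by at most $4^{-d}$, and $|Y|\leq2^{9d}+1\leq2^{10d}$.
\end{proof}

\subsection{Guessing the directory}
Put $r=\lfloor\log S\rfloor+1$, $m_i=\lceil3200\,S\,i^2/2^i\rceil$ for $1\leq i\leq r$, and $m=\sum_im_i$. Then $S\leq m=O(S)$. Choose a directory $D$ at random as follows.
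\begin{itemize}
\item The prime $p$ is uniform among the first $M$ primes, where $M$ is the least power of $2$ with $M\geq200S^3$.
\item The multipliers $c_i$ are independent and uniform in $\{1,\ldots,2^\ell\}$, where $2^\ell\leq p-1<2^{\ell+1}$.
\item The strings $\beta_i$, of lengths $m_i$, consist of $m$ independent fair bits altogether.
\end{itemize}
This directory has $O(S)$ symbols.

Let $Z$ be the set of addresses of the true run for $\rho$. Call the triple $(\rho,p,\vec c\,)$ {\bf lucky} iff the canonical construction for $Z$, with this prime, these multipliers and the lengths $m_i$, ends with $Z_{r+1}=\emptyset$.

\begin{lemma}\label{llucky}
For each $\rho$, the triple $(\rho,p,\vec c\,)$ is lucky with probability at least $0.98$.
\end{lemma}

\begin{proof}
By Facts \ref{fbasic} and \ref{fprime}, $p$ separates $Z$ with probability at least $0.99$. Suppose that it does. By Fact \ref{ffks}, two given elements of $Z$ have the same $h_i$-image with probability at most $4/m_i$.

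Condition on multipliers $c_1,\ldots,c_{i-1}$ for which $|Z_i|\leq S/2^{i-1}$. Then $\E|Z_{i+1}|\leq16S^2/(4^im_i)$. By Markov's inequality,
\[\Pr\bigl[|Z_{i+1}|>S/2^i\bigr]\leq\frac{16S}{2^im_i}\leq\frac1{200\,i^2}.\]
These bounds add up to less than $0.01$. If none of these events occurs, then $|Z_{r+1}|\leq S/2^r<1$.
\end{proof}

Run the $(D,S,T)$-trial. For each position of each level, keep a tally with values $0$, $1$ and ``more''. Whenever an address $a$ touches a previously untouched slot, increase the tally at position $h_i(a)$ of every level $i$ that $a$ reaches. Call the trial {\bf confirmed} iff slot $0$ is never touched and, at the end, the positions with tally $1$ are exactly those where the strings $\beta_i$ have a $1$.

\begin{lemma}\label{lunique}
Fix $\rho$, $p$ and $\vec c$. The trial is uncorrupt, confirmed and halting iff $(\rho,p,\vec c\,)$ is lucky and the strings $\beta_i$ are canonical for $Z$. In that case the trial accepts iff the true run does.
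\end{lemma}

\begin{proof}
Suppose that the trial is uncorrupt and halts. By Lemma \ref{ltrace}(1) it follows the whole true run, and its first touches enumerate $Z$ without repetitions. By Fact \ref{fcanon}, if $\beta_1,\ldots,\beta_{i-1}$ are canonical, then the tallies at level $i$ count the elements of $Z_i$. By induction on $i$, the tallies agree with the strings at all levels iff all strings are canonical. When they are, slot $0$ is untouched iff $Z_{r+1}=\emptyset$. Thus such a trial is confirmed iff the strings are canonical and the triple is lucky.

It remains to see that canonical strings and a lucky triple make the trial uncorrupt and halting. In this case $D$ is injective on $Z$ by Fact \ref{fcanon}. By Lemma \ref{ltrace} the trial is uncorrupt and follows the true run. It therefore stays within the budgets $S$ and $T$, and halts.
\end{proof}

\subsection{Conclusive steps}
Let $d$ be the least power of $2$ with $d\geq m+5$. Perform the following experiment. Choose $D$, and run the trial with fresh coins, keeping the tallies. Pass every accessed address to the procedure of Lemma \ref{lcount}, which has its own independent seed. At the end, pass it the number $u$ of touched slots. Put
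\[X=\begin{cases}2^mY&\mbox{if the trial is confirmed, halts and accepts,}\\0&\mbox{otherwise.}\end{cases}\]
The experiment always stops and uses space $O(S)$. Also, $|X|\leq H$ for $H=2^{m+10d}=2^{O(S)}$.

A trial has at least $u$ distinct addresses, with equality iff it is uncorrupt. Apply Lemma \ref{lcount} for each fixed $\rho$ and $D$. It follows that $\E X$ is within $2^m\cdot3\cdot4^{-d}<0.01$ of
\[2^m\Pr[\mbox{the trial is uncorrupt, confirmed, halting and accepting}].\]
Exactly one of the $2^m$ choices of the strings is canonical. So, by Lemma \ref{lunique}, this quantity is the probability that the true run accepts and $(\rho,p,\vec c\,)$ is lucky. By Lemma \ref{llucky}, $\E X$ is therefore within $0.03$ of the acceptance probability of $\mathcal Q$.

Repeat the experiment $300H^2$ times, and accept iff the average of $X$ exceeds $1/2$. The counter and the running sum have $O(S)$ bits. By Chebyshev's inequality, the average is within $0.1$ of $\E X$ with probability at least $2/3$. The acceptance probability of $\mathcal Q$ is at least $2/3$ or at most $1/3$, so the answer is correct with probability at least $2/3$. This proves clause 3 of Theorem \ref{tmain}.

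\section{The limits of invariance}\label{snon}

\subsection{Nondeterministic machines}
Write $S=s(n)$. We first show that $\cls{NRAM}(s)\subseteq\cls{GUESS}(s)$. Let a nondeterministic RAM have space at most $cS$. Read a witness of $c^2S^2$ bits as a list of $cS$ addresses, each written with $cS$ bits.

The verifier keeps one field for each entry of the list. It redirects an access with address $a$ to the field of the first entry equal to $a$, and rejects if there is no such entry. Different addresses never share a field, so the verifier follows a genuine computation of the RAM and uses space $O(S)$. Every accepting computation is followed for some witness, namely one that lists its addresses.

For the converse, take a verifier with witnesses of $cS^2$ bits. A RAM computes $S$ and guesses the witness in blocks $z_0,\ldots,z_{cS-1}<2^S$. It {\bf files} each block $z_i$ by writing $1$ into the register with address
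\[2(i\cdot2^S+z_i)+1.\]
It then simulates the verifier, keeping the work tapes in registers with even addresses.

To read block $i$, the RAM guesses $z<2^S$ and inspects the register with address $2(i\cdot2^S+z)+1$. If it finds $0$, it rejects at once. Otherwise $z=z_i$. Every computation uses at most $cS+1$ registers with odd addresses, each holding $0$ or $1$. The accumulators hold numbers of size $O(S)$, and the arithmetic needs only $+$ and $-$. So the space is $O(S)$, and $\cls{NRAM}(s)=\cls{GUESS}(s)$. Storing the witness gives $\cls{GUESS}(s)\subseteq\cls{NSPACE}(s^2)$.

Finally, let $L$ consist of the satisfiable 3-CNFs in $N$ variables, padded to a length $n$ with $N\leq\log^2n$. With an assignment as the witness, $L\in\cls{GUESS}(\log n)=\cls{NRAM}(\log n)$.

Suppose that $L\in\cls{NSPACE}(f)$ with $f=o(\log^2n)$. Then $L$ is decidable in deterministic time $2^{o(\log^2n)}$. A 3-CNF without repeated clauses has length $N^{O(1)}$, so for large $N$ it can be padded to length $n=2^{\lceil\sqrt N\rceil}$. Its satisfiability is then decided in time $2^{o(N)}$, contrary to ETH. This proves clause 4 and completes the proof of Theorem \ref{tmain}.

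\subsection{Cheaper measures}\label{scheap}
We have charged every accessed register for the rest of the computation. Two elementary observations show what this convention prevents. Both use the filing of blocks from the previous subsection.

First, suppose that only registers currently holding a nonzero value were charged. A deterministic RAM could then retrieve a filed block by trying all $z<2^S$. It could also replace the block, by erasing one mark and writing another. It would thus simulate Turing space $S^2$ within space $O(S)$. By the space hierarchy theorem, even the liberal thesis fails for this measure.

Second, suppose that marks stayed charged after erasure, but that registers which never hold a nonzero value were free. Retrieval would still be free, so space $O(S)$ would provide $S^2$ bits of write-once memory. Consider a RAM that makes $t\geq n$ steps on numbers of size $O(\log t)$, and let $S$ be about $\sqrt{t\log t}$. The record of all its write operations fits into $O(S)$ blocks, and each read can be answered by searching this record.

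A constant-factor simulation for this second measure, however slow, would therefore put such RAM computations into Turing space $O(\sqrt{t\log t})$. Williams \cite{Wil25} proved that bound for multitape Turing machines and left the random-access case open. Theorem \ref{tmain} makes no claim about this measure.

\end{document}
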